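# Lipschitz-free spaces over ultrametric spaces and subsets of trees: below the constant 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cúth and Doucha proved that the Lipschitz-free space over an infinite separable ultrametric space is isomorphic to $\ell_1$, and asked for the best constant. The best known bound is $8$, which is optimal for the method of approximation by weighted trees. We prove the bound $27/4$, and extend it to all subsets of $\mathbb R$-trees, with an $L_1$-space in place of $\ell_1$. We also prove the lower bound $2e$. For complementation in $L_1$, and for Matoušek's Lipschitz extension theorem on trees, we show that the best constant is exactly $2e$. For $2^n$-valued ultrametrics the best Banach–Mazur constant is exactly $4$.

## 1. Introduction

All Banach spaces are real, and $d_{BM}$ denotes the Banach–Mazur distance. Cúth and Doucha [CD] proved that $\mathcal F(M)\simeq\ell_1$ for every infinite separable ultrametric space $M$. They show that $\mathcal F(M)$ is isomorphic to a complemented subspace of $\ell_1$ and then apply Pełczyński's theorem. In their final section they ask for the value of
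$$C_*=\sup\{d_{BM}(\mathcal F(M),\ell_1): M\text{ infinite, separable, ultrametric}\}.$$

### Previous results

- Using Gupta's theorem on Steiner points [Gu], Dilworth, Kutzarova and Ostrovskii [DKO] showed that $d_{BM}(\mathcal F(M),\ell_1^{|M|-1})\le 8$ for finite subsets $M$ of weighted trees.
- Basso and Sidler [BS] proved that an ultrametric space has a dense subset that is $8$-bi-Lipschitz equivalent to a weighted tree, and gave a variant for proper subsets of $\mathbb R$-trees. This yields $C_*\le8$, and the constant $8$ for extending Banach-valued Lipschitz maps from ultrametric spaces. The distortion $8$ is optimal [CXKR, BS], so this method can give nothing better.
- Matoušek [Ma] proved that Banach-valued Lipschitz maps extend from subsets of metric trees with a universal constant.
- For an ultrametric space with at least three points, $\mathcal F(M)$ is never isometric to an $\ell_1$-space [CD, DKP]. The best lower bound for $C_*$ that I know of is the elementary bound $2$, given by the equilateral space.

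### New results

Call a subset of an $\mathbb R$-tree *negligible* if its completion meets every segment in a set of length zero. Every ultrametric space embeds isometrically in an $\mathbb R$-tree. It is negligible, because its completion is ultrametric and so has no point strictly between two others.

**Theorem A.** For every nonempty subset $M$ of an $\mathbb R$-tree there is a measure $\mu$ such that
$$d_{BM}(\mathcal F(M),L_1(\mu))\le 27/4 .$$
If $M$ is negligible, in particular if it is finite or ultrametric, one can take $L_1(\mu)=\ell_1(\Gamma)$. No separability or properness is assumed.

For the next result we use three constants.

- $\lambda(M)$ is the absolute projection constant of $\operatorname{Lip}_0(M)$.
- $\gamma(M)$ is the infimum of all $C$ such that $\mathcal F(M)$ is isometric to a $C$-complemented subspace of an $L_1$-space.
- $\operatorname{ae}(M)$ is the infimum of all $C$ such that every $1$-Lipschitz map from $M$ into a Banach space has a $C$-Lipschitz extension to every metric space containing $M$.

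**Theorem B.** For every nonempty subset $M$ of an $\mathbb R$-tree,
$$\lambda(M)\le\gamma(M)\le \operatorname{ae}(M)\le 2e .$$
There is a countable compact ultrametric space for which all three constants equal $2e$, and for this space $d_{BM}(\mathcal F(M),\ell_1)\ge 2e$. The infimum of the admissible constants in Matoušek's theorem is $2e$.

**Theorem C.** Let $q\ge2$. The supremum of $d_{BM}(\mathcal F(M),\ell_1)$ over infinite separable ultrametric spaces with nonzero distances in $q^{\mathbb Z}$ equals $2q/(q-1)$. It is attained by $\mathbb N^{\mathbb N}$ with the metric $d(x,y)=q^{-\min\{i:x_i\ne y_i\}}$.

The upper bound in Theorem C is the standard tree construction. The new part is its optimality among all linear isomorphisms.

Theorems A and B replace $2\le C_*\le 8$ by
$$5.436\ldots=2e\ \le\ C_*\ \le\ 27/4=6.75 .$$
I do not determine $C_*$ itself, and I do not claim that $27/4$ is optimal.

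### Sources of ideas

The basis vectors behind Theorem A are multiples of a point mass minus an average of earlier point masses. For finite spaces, bases of this kind are the stochastic bases of Medina and Tresch [MT]. Following paths to nearest leaves comes from [Gu], and choosing leaves by Ekeland's principle comes from [DKP]. The averaging over logarithmic scales in Theorem B is modelled on online bidding, where randomization improves the ratio $4$ to $e$ [CKNY]. Averaging projections over a group is classical, and was used for free spaces in [DKO].

## 2. Preliminaries

Let $o$ be the base point, so that $\delta_o=0$. We use the following standard facts [W]. A Lipschitz map $f$ from $M$ to a Banach space with $f(o)=0$ has a linear extension $\hat f$ to $\mathcal F(M)$, of norm $\operatorname{Lip}(f)$. If $M\subset T$, then $\mathcal F(M)\subset\mathcal F(T)$ isometrically. Completing $M$ or changing the base point does not change the isometry class of $\mathcal F(M)$.

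For an $\mathbb R$-tree $T$ with root $o$, write $u\preceq v$ if $u\in[o,v]$. Let $L_1(T)$ be the completion of the union of the spaces $L_1(K)$, where $K$ runs over finite unions of segments $[o,v]$, each with length measure. This is an abstract $L$-space, hence an $L_1(\mu)$ by Kakutani's theorem. By Godard [Go], the map $\delta_v\mapsto 1_{[o,v]}$ gives an isometric identification
$$\mathcal F(T)=L_1(T). \tag{1}$$
Likewise, the free space over the vertex set of a weighted graph-theoretic tree is isometric to $\ell_1$ of its edge set.

The completion of an $\mathbb R$-tree is an $\mathbb R$-tree. A complete $\mathbb R$-tree $T$ is injective [K]: every $1$-Lipschitz map into $T$ has a $1$-Lipschitz extension to any larger metric space.

The absolute projection constant of a Banach space $X$ is the infimum of $\|A\|\|B\|$ over factorizations $\mathrm{id}_X=BA$ through $1$-injective Banach spaces. Duals of $L_1$-spaces are $1$-injective. Therefore
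$$\lambda(M)\le\gamma(M),\qquad \lambda(M)\le d_{BM}(\mathcal F(M),L_1(\mu)),\qquad \lambda(M')\le\lambda(M), \tag{2}$$
the last whenever $M'$ is a $1$-Lipschitz retract of $M$.

## 3. Proof of Theorem A

We grow the tree one segment at a time, adding one coordinate of $\ell_1$ at each step. Each point of the tree carries two averages of point masses. The first lemma prescribes how these averages change along a new segment.

### 3.1. Two lemmas

For $p=(p_0,p_1,p_2)\in\mathbb R^3$ and $s\in[0,1]$, put
$$|p|_*=|p_0|+\tfrac35|p_1|,\qquad c_s(p)=sp_0+\tfrac32p_1+\tfrac94p_2 .$$
Define probability vectors $P(s)$ and $Q(s)$ by affine interpolation between consecutive rows of this table.

| $s$ | $P(s)$ | $Q(s)$ |
|---|---|---|
| $1$ | $(0,1,0)$ | $(0,0,1)$ |
| $5/6$ | $(1/2,1/2,0)$ | $(0,1/2,1/2)$ |
| $2/3$ | $(5/8,3/8,0)$ | $(3/8,5/8,0)$ |
| $1/6$ | $(1,0,0)$ | $(15/16,1/16,0)$ |
| $0$ | $(1,0,0)$ | $(1,0,0)$ |

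**Lemma 1.** The following hold on $[0,1]$.

1. $c_s(P(s))\le\frac32s$ and $c_s(Q(s))\le\frac94s$.
2. $|P(s)-Q(s)|_*\le\frac35s$.
3. For the seminorm $|\cdot|_*$, the map $P+Q$ is $3$-Lipschitz and $P$ is $\frac{24}5$-Lipschitz.

*Proof.* Substitution gives the following expressions. Each is nonnegative on its interval, which proves part 1.

| interval | $\frac32s-c_s(P(s))$ | $\frac94s-c_s(Q(s))$ |
|---|---|---|
| $[5/6,1]$ | $3(1-s)^2$ | $0$ |
| $[2/3,5/6]$ | $\frac3{16}(2s-1)^2$ | $\frac3{16}(5-6s)(3-2s)$ |
| $[1/6,2/3]$ | $\frac3{16}(2s-1)^2$ | $\frac3{16}(6s^2-3s+1)$ |
| $[0,1/6]$ | $s/2$ | $s(11+6s)/16$ |

Part 2 holds with equality at the five nodes, and between them by convexity.

The four intervals have lengths $\frac16,\frac16,\frac12,\frac16$. The corresponding increments of $P+Q$ have seminorms $\frac12,\frac12,\frac32,\frac1{10}$, and those of $P$ have seminorms $\frac45,\frac15,\frac35,0$. This proves part 3. ∎

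**Lemma 2.** Let $Y$ be a nonempty complete subset of an $\mathbb R$-tree $T$, let $v\in T$, and let $\kappa>1$. There is $x\in Y$ such that
$$d(w,x)\le\kappa\, d(w,y)\qquad\text{for all }y\in Y\text{ and }w\in[v,x]\cap[v,y].$$

*Proof.* Put $\eta=(\kappa-1)/(\kappa+1)$. Ekeland's variational principle, applied to $d(v,\cdot)$ on $Y$, gives $x\in Y$ with $d(v,x)\le d(v,y)+\eta d(x,y)$ for all $y\in Y$. Subtracting $d(v,w)$ gives
$$d(w,x)\le d(w,y)+\eta\big(d(w,x)+d(w,y)\big),$$
which rearranges to the claim. ∎

### 3.2. Sets of leaves

**Proposition 3.** Let $M$ be a nonempty complete subset of an $\mathbb R$-tree, with no point of $M$ strictly between two others. For every $\kappa>1$ there is a set $\Gamma$ with $d_{BM}(\mathcal F(M),\ell_1(\Gamma))\le\frac{27}4\kappa$.

This already covers all ultrametric spaces.

*Proof.* Assume $|M|\ge2$, and let $T$ be the union of all segments with endpoints in $M$. Choose $v_*\in T\setminus M$. Apply Lemma 2 to $v_*$ and $Y=M$, and take the resulting point $o\in M$ as root and base point. Then $T=\bigcup_{y\in M}[o,y]$. Put
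$$H(v)=\inf\{d(v,y):y\in M,\ v\preceq y\}.$$
The function $H$ vanishes on $M$, and
$$H(u)\le H(v)+d(u,v)\qquad\text{if }u\preceq v. \tag{3}$$

A *stage* consists of a closed subtree $K\subset T$ containing $[o,v_*]$, a set $\Gamma$, a linear contraction $S:\ell_1(\Gamma)\to\mathcal F(M)$, and maps $a,b:K\to\ell_1(\Gamma)$ vanishing at $o$. Writing $m=(a+b)/2$, we require the following, where the norms in (S1) are those of $\mathcal F(T)$.

- **(S1)** $\|Sa(v)-\delta_v\|\le2\kappa H(v)$ and $\|Sb(v)-\delta_v\|\le\frac72\kappa H(v)$ for $v\in K$.
- **(S2)** $\|a(v)-b(v)\|_1\le\frac{27}{10}\kappa H(v)$ for $v\in K$.
- **(S3)** $m$ is $\frac{27}4\kappa$-Lipschitz and $a$ is $22\kappa$-Lipschitz.
- **(S4)** $m(K\cap M)$ spans a dense subspace of $\ell_1(\Gamma)$.

It suffices to find a stage with $K=T$. Indeed, (S1) then gives $Sm(x)=\delta_x$ for all $x\in M$. So the linearization $\hat m:\mathcal F(M)\to\ell_1(\Gamma)$ of $m|_M$ satisfies $S\hat m=\mathrm{id}$, and hence
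$$\|\nu\|\le\|\hat m\nu\|_1\le\tfrac{27}4\kappa\|\nu\|\qquad(\nu\in\mathcal F(M)).$$
Its range is closed, and it is dense by (S4). Thus $\hat m$ is the required isomorphism.

We construct stages, each extending the previous ones, by transfinite recursion.

**Initial stage.** Take $K=[o,v_*]$, $\Gamma=\emptyset$ and $a=b=0$. Only (S1) needs checking. Let $w\in K$ and $w\preceq y\in M$, and define $w'$ by $[o,v_*]\cap[o,y]=[o,w']$. Then $w\preceq w'$ and $w'\in[v_*,o]\cap[v_*,y]$. By the choice of $o$,
$$\|\delta_w\|=d(w,o)\le d(w',o)\le\kappa d(w',y)\le\kappa d(w,y).$$
Hence $\|\delta_w\|\le\kappa H(w)$.

**Successor stage.** Suppose $K\neq T$. Choose $y_0\in M\setminus K$ and write $[o,y_0]\cap K=[o,v]$.

We have $v\ne o$. Otherwise $o$ would lie strictly between $y_0$ and any point of $M$ that is $\succeq v_*$. So $v$ lies strictly between $o$ and $y_0$, and therefore $v\notin M$.

Let $V$ be the component of $T\setminus\{v\}$ containing $y_0$. It is disjoint from $K$, and $\overline V=V\cup\{v\}$. Thus $Y=M\cap V$ is complete, and $h=d(v,Y)$ satisfies $h>0$ and $H(v)\le h$. Choose $x\in Y$ by Lemma 2. Then $h\le d(v,x)\le\kappa h$.

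For $w\in[v,x]$ define
$$s(w)=\frac1h\max\Big\{h-d(v,w),\ \frac{d(w,x)}\kappa\Big\}.$$
This function is $1/h$-Lipschitz, with $s(v)=1$ and $s(x)=0$. Both entries of the maximum are at most $h-d(v,w)/\kappa$. Hence $s(w)\in[0,1]$ and
$$d(w,x)\le\kappa h\,s(w),\qquad d(v,w)\le\kappa h\,(1-s(w)). \tag{4}$$
If $w\in(v,x]$ and $w\preceq y\in M$, then $y\in Y$ and $w\in[v,y]$. Both entries of the maximum are then at most $d(w,y)$. Therefore
$$h\,s(w)\le H(w)\qquad(w\in(v,x]). \tag{5}$$

Put $W=\frac92\kappa h$. By (S1),
$$\|\delta_x-Sb(v)\|\le\kappa h+\tfrac72\kappa h=W.$$
Add one element to $\Gamma$, with unit vector $\xi$, and set
$$S\xi=\frac{\delta_x-Sb(v)}W,\qquad z=b(v)+W\xi .$$
The extended operator $S$ is still a contraction into $\mathcal F(M)$, and $Sz=\delta_x$.

For $p\in\mathbb R^3$ let $\Lambda(p)=p_0z+p_1a(v)+p_2b(v)$. Extend $a$ and $b$ to the closed subtree $K\cup[v,x]$ by
$$a(w)=\Lambda\big(P(s(w))\big),\qquad b(w)=\Lambda\big(Q(s(w))\big).$$
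At $w=v$ these agree with the old values.

Let $p$ be a probability vector and let $s=s(w)$. By (4), and by (S1) at $v$,
$$\|S\Lambda(p)-\delta_w\|\le\kappa h\Big(p_0s+p_1(3-s)+p_2\big(\tfrac92-s\big)\Big)=\kappa h\,\big(2c_s(p)-s\big).$$
By Lemma 1(1), this is at most $2\kappa hs$ for $p=P(s)$, and at most $\frac72\kappa hs$ for $p=Q(s)$. Together with (5), this proves (S1).

If instead $p_0+p_1+p_2=0$, then $\Lambda(p)=p_0W\xi+p_1(a(v)-b(v))$. Since $\frac{27}{10}\kappa h=\frac35W$, condition (S2) at $v$ gives
$$\|\Lambda(p)\|_1\le W|p|_* . \tag{6}$$
By (6), Lemma 1(2) and (5),
$$\|a(w)-b(w)\|_1\le\tfrac35Ws(w)\le\tfrac{27}{10}\kappa H(w)\qquad(w\in(v,x]).$$
This proves (S2).

By (6) and Lemma 1(3), the Lipschitz constant of $m$ on $[v,x]$ is at most $\frac32W/h=\frac{27}4\kappa$. That of $a$ is at most $\frac{24}5W/h<22\kappa$. Every segment from $K$ to $[v,x]$ passes through $v$, so (S3) follows.

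Finally, $m(x)=z=b(v)+W\xi$, and $b(v)$ lies in the old space $\ell_1(\Gamma)$. This gives (S4).

**Limit stage.** Let $K'$ be the union of the earlier subtrees, and let $\Gamma$ be the union of the earlier index sets. The earlier operators define a contraction $S$ on $\ell_1(\Gamma)$. By (S3), the maps $a$ and $b$ are Lipschitz on $K'$, so they extend continuously to $K=\overline{K'}$. Conditions (S3) and (S4) persist.

If $v\in K\setminus K'$, then $[o,v)\subset K'$. Letting $u\to v$ along $[o,v)$ and using (3) gives (S1) and (S2) at $v$.

Each successor step adds a new point of $M$, so the recursion ends with $K=T$. ∎

### 3.3. Arbitrary subsets of trees

We may assume that $M$ is complete. Fix $o\in M$, let $T=\bigcup_{x\in M}[o,x]$, and use the identification (1). For a Borel set $A\subset T$, write $L_1(A)=1_A\cdot L_1(T)$.

Let $U$ run over the components of $T\setminus M$. They are open, and each segment meets only countably many of them. Hence
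$$L_1(T)=L_1(M)\oplus_1\Big(\bigoplus_U L_1(U)\Big)_{\ell_1}.$$

The boundary $\partial U$ is a closed subset of $M$. For distinct $x,y\in\partial U$, the open segment $(x,y)$ lies in $U$. This has two consequences. First, $\partial U$ satisfies the hypothesis of Proposition 3. Second, the space
$$X_U=\overline{\operatorname{span}}\{\delta_x-\delta_y:x,y\in\partial U\}\subset\mathcal F(M),$$
which is isometric to $\mathcal F(\partial U)$, is contained in $L_1(U)$.

For $x\in M$, the set $[o,x]\setminus M$ is a countable disjoint union of open segments $(x_i,y_i)$ with $x_i\preceq y_i$. Each pair $x_i,y_i$ lies in a common $\partial U$. We have the absolutely convergent expansion
$$\delta_x=1_{[o,x]\cap M}+\sum_i(\delta_{y_i}-\delta_{x_i}). \tag{7}$$
In particular, $1_{[o,x]\cap M}\in\mathcal F(M)$.

These functions span a dense subspace of $L_1(M)$. Indeed, the functions $1_{[o,v]}$ with $v\in T$ span a dense subspace of $L_1(T)$, and $[o,v]\cap M=[o,x]\cap M$ when $x$ is the last point of $M$ on $[o,v]$. Together with (7), this shows that
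$$\mathcal F(M)=L_1(M)\oplus_1\Big(\bigoplus_U X_U\Big)_{\ell_1}.$$

Apply Proposition 3 to each $X_U$ and let $\kappa\downarrow1$. The cardinalities of the index sets do not depend on $\kappa$, since they are determined by the dimension or density of $X_U$. We obtain
$$d_{BM}\big(\mathcal F(M),\,L_1(M)\oplus_1\ell_1(\Gamma)\big)\le 27/4 .$$
If $M$ is negligible, then $L_1(M)=0$. This proves Theorem A. ∎

## 4. The upper bound $2e$

**Proposition 4.** Let $M$ be a closed subset of an $\mathbb R$-tree $T$, with $o\in M$, and let $\kappa>1$. There is a $2e\kappa$-Lipschitz map $\phi:T\to\mathcal F(M)$ with $\phi(x)=\delta_x$ for $x\in M$.

*Proof.* Put $h(v)=d(v,M)$. The open sets $\{v\notin M:d(v,x)<\kappa h(v)\}$, for $x\in M$, cover $T\setminus M$. Take a locally finite partition of unity $(\psi_x)$ subordinate to this cover, and put $g(v)=\sum_x\psi_x(v)\delta_x$. Then $g:T\setminus M\to\mathcal F(M)$ is continuous, and
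$$\|g(v)-\delta_v\|\le\kappa h(v).$$

For $v\notin M$ and $t\ge0$, let $v_t$ be the point reached at time $t$ by moving from $v$ towards $o$ with speed $h$. Equivalently, the integral of $1/h$ over $[v_t,v]$ equals $t$. This is defined for all $t\geq 0$: since $h$ is $1$-Lipschitz, the integral of $1/h$ diverges at the first point of $M$ on the way to $o$.

The function $D(t)=d(v,v_t)$ satisfies $D(0)=0$ and $D'(t)=h(v_t)\le h(v)+D(t)$. Hence $D(t)\le(e^t-1)h(v)$ and $h(v_t)\le e^th(v)$. It follows that
$$\|g(v_t)-\delta_v\|\le\kappa(2e^t-1)h(v). \tag{8}$$

Define
$$\phi(v)=\int_0^1g(v_t)\,dt\quad(v\notin M),\qquad \phi(x)=\delta_x\quad(x\in M).$$
By (8), $\|\phi(v)-\delta_v\|\le2e\kappa h(v)$. So $\phi$ is continuous at the points of $M$.

Fix $w\in T$ and parametrize $[o,w]$ by the distance from $o$. On a component $I$ of $[o,w]\setminus M$, let $\theta$ be a primitive of $1/h$. Then $v_t=\theta^{-1}(\theta(v)-t)$ for $v\in I$. Therefore
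$$\phi(v)=\int_{\theta(v)-1}^{\theta(v)}g(\theta^{-1}(r))\,dr,\qquad \phi'(v)=\frac{g(v)-g(v_1)}{h(v)} .$$
Applying (8) with $t=0$ and $t=1$ gives
$$\|\phi'(v)\|\le\kappa+\kappa(2e-1)=2e\kappa.$$
Thus $\phi$ is $2e\kappa$-Lipschitz on $\overline I$.

If a subsegment of $[o,w]$ meets $M$, split it at its first and last points in $M$, and use that $\phi|_M$ is an isometry. This shows that $\phi$ is $2e\kappa$-Lipschitz on all of $[o,w]$. Every segment of $T$ is a concatenation of two subsegments of segments starting at $o$, so the same bound holds on $T$. ∎

We can now prove the inequalities in Theorem B. Let $M$ be a subset of a complete $\mathbb R$-tree $T$, and apply Proposition 4 to $\overline M$.

Let $Z\supset M$ be a metric space, and let $f$ be a $1$-Lipschitz map from $M$ to a Banach space, normalized so that $f(o)=0$. Extend the inclusion $M\to T$ to a $1$-Lipschitz map $r:Z\to T$. Then $\hat f\circ\phi\circ r$ is a $2e\kappa$-Lipschitz extension of $f$. Hence $\operatorname{ae}(M)\le2e$.

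Any $C$-Lipschitz extension of $\delta:M\to\mathcal F(M)$ to $T$ linearizes to a projection of $L_1(T)$ onto $\mathcal F(M)$ of norm at most $C$. So $\gamma(M)\le C$ for every such $C$. With (2), we obtain
$$\lambda(M)\le\gamma(M)\le\operatorname{ae}(M)\le2e.$$
The same argument shows that every admissible constant in Matoušek's theorem is at least $\lambda(M)$.

## 5. Lower bounds

Fix $q>1$ and integers $n\ge1$ and $N\ge5$. On $M_{q,n,N}=\{1,\dots,N\}^n$ put
$$\ell(x,y)=\max\{i:x_i\ne y_i\},\qquad d(x,y)=q^{\ell(x,y)}\qquad(x\ne y),$$
and set $\ell(x,x)=0$. This is an ultrametric space. Its points are the leaves of the rooted $N$-ary tree of depth $n$, and every isometry between two subsets extends to an isometry of the whole space. Let
$$\beta_q=\min_{l\in\mathbb N,\ l\ge1}\ q^l/l .$$

**Proposition 5.** We have
$$\liminf_{N\to\infty}\lambda(M_{q,n,N})\ge\frac{2n\beta_q}{n(q-1)+1}.$$

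*Proof.* Write $M=M_{q,n,N}$ and $\lambda=\lambda(M)$. Identify $\mathcal F(M)$ with the signed measures on $M$ of total mass zero.

**Step 1: an equivariant choice of flows.** Let $E$ be the space of antisymmetric functions $J:M\times M\to\mathbb R$. Summing over unordered pairs, put
$$\|J\|=\sum_{\{a,b\}}|J(a,b)|\,d(a,b),\qquad \partial J=\sum_{\{a,b\}}J(a,b)(\delta_a-\delta_b).$$
The adjoint $\partial^*:\operatorname{Lip}_0(M)\to E^*$ is an isometric embedding. Since $E$ is finite-dimensional, there is a projection onto its range of norm at most $\lambda$. Dualizing gives a linear map $R:\mathcal F(M)\to E$ with $\partial R=\mathrm{id}$ and $\|R\|\le\lambda$. After averaging over the isometry group of $M$, we may assume that $R$ is equivariant.

Let $u$ be the uniform probability measure on $M$, and put $J_x=R(\delta_x-u)$. Then
$$\partial J_x=\delta_x-u,\qquad \|J_x-J_y\|\le\lambda\, d(x,y).$$
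Moreover, $J_x(a,b)$ depends only on the isometry type of the ordered triple $(x,a,b)$.

Put $\Sigma_i(x)=\{a:\ell(x,a)=i\}$ and $B_i(x)=\{a:\ell(x,a)\le i\}$. The ball $B_i(x)$ has $N^i$ points. The spheres have sizes $\sigma_0=1$ and $\sigma_i=(N-1)N^{i-1}$ for $i\ge1$.

If $a$ and $b$ lie in the same sphere about $x$, some isometry fixes $x$ and exchanges them. Hence $J_x(a,b)=0$. If $a\in\Sigma_i(x)$ and $b\in\Sigma_k(x)$ with $i<k$, then $\ell(a,b)=k$. So there are numbers $t_{ik}$, for $0\le i<k\le n$, such that
$$J_x(a,b)=\frac{t_{ik}}{\sigma_i\sigma_k}\qquad(a\in\Sigma_i(x),\ b\in\Sigma_k(x)).$$
Evaluating $\partial J_x$ on $B_{j-1}(x)$ gives
$$\sum_{i<j\le k}t_{ik}=1-N^{j-1-n}\ge1-\frac1N\qquad(1\le j\le n). \tag{9}$$

**Step 2: the cost of a pair of points.** For $j\ge1$ put
$$A_j=\sum_{i<j}\ \sum_{k>i}q^k|t_{ik}| .$$
This sequence is nondecreasing, and $A_j=A_n$ for $j\ge n$.

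Fix $x,y$ with $\ell(x,y)=j$, where $1\le j\le n$. Consider the pairs $\{a,b\}$ with
$$a\in\Sigma_i(x),\qquad b\in\Sigma_k(x)\setminus B_{j-1}(y),\qquad i<j,\quad i<k .$$
Removing $B_{j-1}(y)$ matters only when $k=j$, and then it removes a fraction $1/(N-1)$ of the sphere. So these pairs contribute at least $\frac{N-2}{N-1}A_j$ to $\|J_x\|$.

Next we bound their contribution to $\|J_y\|$. We always have $a\in\Sigma_j(y)$.

- If $k\le j$, then also $b\in\Sigma_j(y)$, so $J_y(a,b)=0$.
- If $k>j$, then $b\in\Sigma_k(y)$. The pairs with this value of $k$ contribute $q^k|t_{jk}|N^{j-1}/\sigma_j=q^k|t_{jk}|/(N-1)$.

Their total contribution to $\|J_y\|$ is therefore at most $A_n/(N-1)$. Hence they contribute at least $A_j-2A_n/(N-1)$ to $\|J_x-J_y\|$.

These pairs meet $B_{j-1}(x)$ and avoid $B_{j-1}(y)$. Exchanging $x$ and $y$ thus gives a disjoint family of pairs with the same bound. Consequently,
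$$\lambda q^j\ge2A_j-\frac{4A_n}{N-1}\qquad(1\le j\le n).$$
Taking $j=n$ and using $N\ge5$ gives $A_n\le\lambda q^n$. With $\lambda'=\lambda\big(1+\frac{4q^n}{N-1}\big)$, we conclude that
$$2A_j\le\lambda'q^{\min(j,n)}\qquad(j\ge1). \tag{10}$$

**Step 3: summing over scales.** Multiply (10) by $q^{-j}$ and sum over $j\ge1$. This gives
$$\lambda'\Big(n+\frac1{q-1}\Big)\ge\frac2{q-1}\sum_{i<k}q^{k-i}|t_{ik}|\ge\frac{2\beta_q}{q-1}\sum_{i<k}(k-i)\,t_{ik}.$$
Summing (9) over $j=1,\dots,n$ shows that the last sum is at least $n(1-1/N)$. Letting $N\to\infty$ finishes the proof. ∎

### End of the proof of Theorem B

Since $e^t\ge et$, we have $\beta_q\ge e\log q$. In Proposition 5, let $n\to\infty$ and then $q\downarrow1$. Together with Section 4, this gives finite ultrametric spaces $Y_k$ with $\lambda(Y_k)\to2e$. Rescale them so that $\operatorname{diam}Y_k\le2^{-k}$.

Let $Y_\infty$ be a single point, and let $M$ be the disjoint union of the $Y_k$ for $1\le k\le\infty$. For $k\ne l$, give points of $Y_k$ and $Y_l$ the distance $2^{-\min(k,l)}$. Then $M$ is a countable compact ultrametric space.

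Sending $M\setminus Y_k$ to one point of $Y_k$ defines a $1$-Lipschitz retraction onto $Y_k$. By (2), we get $\lambda(M)\ge2e$ and $d_{BM}(\mathcal F(M),\ell_1)\ge2e$. The remaining assertions follow from Section 4. ∎

### Proof of Theorem C

*Lower bound.* For $q\ge2$ we have $q^{l-1}\ge l$ for all integers $l\ge1$, so $\beta_q=q$.

Consider the subset
$$\{1,\dots,N\}^n\times\{1\}\times\{1\}\times\cdots\subset\mathbb N^{\mathbb N}.$$
It is a $1$-Lipschitz retract, by coordinatewise truncation. After reversing the first $n$ coordinates and rescaling, it is isometric to $M_{q,n,N}$. By (2) and Proposition 5, letting $N\to\infty$ and then $n\to\infty$,
$$d_{BM}(\mathcal F(\mathbb N^{\mathbb N}),\ell_1)\ge\frac{2q}{q-1}.$$

*Upper bound.* Let $M$ be an infinite separable ultrametric space with nonzero distances in $q^{\mathbb Z}$. Well-order $M$, with least element $o$. For $j\in\mathbb Z$, let $\pi_j(x)$ be the least element of the closed ball of radius $q^j$ about $x$. Then $\pi_k\pi_j=\pi_k$ for $k\ge j$. The set $D=\bigcup_j\pi_j(M)$ is countably infinite and dense. For $x\in D$ we have $\pi_j(x)=x$ for all sufficiently small $j$.

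Join each $x\in D\setminus\{o\}$ to $\pi_j(x)$, where $j$ is least with $\pi_j(x)\ne x$. Give this edge the length $d(x,\pi_j(x))$. Parents precede their children in the well-order, so this defines a weighted tree on $D$. Its path metric $\rho$ satisfies $\rho\ge d$.

For each $j$, the point $\pi_j(x)$ either equals $\pi_{j-1}(x)$ or is its parent, at distance at most $q^j$. If $x,y\in D$ and $d(x,y)=q^k$, then $\pi_k(x)=\pi_k(y)$. Hence
$$\rho(x,y)\le2\sum_{j\le k}q^j=\frac{2q}{q-1}\,d(x,y).$$
Since $\mathcal F(D,\rho)$ is isometric to $\ell_1$ and $\mathcal F(D,d)=\mathcal F(M)$, the upper bound follows. ∎
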